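\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{hypothesis}[equation]{Hypothesis}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\chr{char}
\DeclareMathOperator\id{id}
\DeclareMathOperator\ord{ord}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cJ{\mathcal J}
\newcommand\be{\mathbf e}
\newcommand\bzero{\mathbf 0}
\newcommand\kk{\Bbbk}
\newcommand\inv{^{-1}}

\title{A short proof of the fixed ring theorem for twisted generalized Weyl algebras}
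\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16W22, 16S32, 16W50}
\keywords{Fixed ring, twisted generalized Weyl algebra, consistency equations, graded ideal}

\begin{document}

\begin{abstract}
A diagonal automorphism of a twisted generalized Weyl algebra (TGWA) fixes certain powers of the generators. By a theorem of Gaddis and Rosso, these powers and the invariants of the base ring generate another TGWA. We prove this directly from the definition, replacing the inductive verification of the consistency equation by the observation that consistency is inherited from the ambient algebra. For regular TGWAs, the argument removes the coprimality and domain hypotheses and shows that the second consistency equation is inherited too. We also show that regularity, which the original proof uses tacitly, cannot be omitted in general, but can be omitted over a semiprime base ring.
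\end{abstract}

\maketitle

\section{Introduction}

One test of a class of noncommutative algebras is whether it contains the fixed rings of its members. Jordan and Wells found that generalized Weyl algebras (GWAs) of rank one pass this test for diagonal automorphisms \cite{JW}, and further automorphisms of GWAs were treated in \cite{GHo,GW}. The simplest case already displays the idea of this paper.

\begin{example}
Let $A_1(\CC)$ be the Weyl algebra, with $yx-xy=1$, and put $h=yx$. For a root of unity $\alpha$ of order $m$, the automorphism $x\mapsto\alpha x$, $y\mapsto\alpha\inv y$ fixes $h$, $x^m$ and $y^m$. These elements satisfy the relations of a GWA over $\CC[h]$, for instance
\[ x^mh=(h-m)x^m,\qquad y^mx^m=h(h+1)\cdots(h+m-1).\]
No computation is needed to see that the new relations do not collapse $\CC[h]$, since they hold in an algebra containing $\CC[h]$.
\end{example}

Twisted generalized Weyl algebras (TGWAs), introduced by Mazorchuk and Turowska \cite{MT}, are higher rank versions of GWAs for which such a collapse can occur. It is governed by two consistency equations \cite{FH}. Given a consistent TGWA $A$ over $R$ and a diagonal automorphism $\phi$, Gaddis and Rosso considered the subalgebra $B\subset A^\phi$ generated by $R^\phi$ and the invariant powers of the generators. Their main theorem \cite[Theorem 3.10]{GR}, as announced in their introduction, asserts that $B$ is a TGWA of the same rank, which inherits regularity and the first consistency equation from $A$. A Poisson analogue appears in \cite{G}. The proof in \cite{GR}, which is the only one we know of, verifies the consistency equation by a double induction on the exponents. It then compares two twisted generalized Weyl constructions, describes their canonical ideals as torsion submodules, and matches these by a norm argument. Our proof needs none of these steps.

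Section \ref{sec.tgwa} contains the definitions and two lemmas of a few lines each. In Section \ref{sec.fix} we prove the theorem under weaker hypotheses on $\phi$ (Theorem \ref{thm.fix}), without appeal to any outside result. As in the example, the new datum is consistent because it is realized inside $A$, and the consistency equation is a consequence of this. To identify $B$ we compare the kernel of a graded surjection with the canonical ideal, as Gaddis and Rosso do for tensor products in \cite[Theorem 2.16]{GR}. Corollary \ref{cor.cons2} then settles, for regular TGWAs, the question on the second consistency equation raised in \cite[Remark 3.7]{GR}.

The statement in \cite{GR} does not assume that $A$ is regular, but the identification of $B$ there rests on \cite[Lemma 3.8]{GR}, which does. Section \ref{sec.nonreg} deals with this discrepancy. Our proofs of consistency and of the first equation do not need regularity. The assertion that $B$ is a TGWA is false without it (Examples \ref{ex.rank1} and \ref{ex.rank2}), although it remains true when $R$ is semiprime (Proposition \ref{prop.semiprime}). Nothing in that section is used in the proof of Theorem \ref{thm.fix}.

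\subsection*{Notation}
Algebras and their homomorphisms are unital and defined over a field $\kk$. We write $[n]=\{1,\dots,n\}$, and $\be_1,\dots,\be_n$ for the standard basis of $\ZZ^n$. An element of a ring is \emph{regular} if it is not a zero divisor. Numbered references to \cite{GR} are to the arXiv version.

\section{Twisted generalized Weyl algebras}\label{sec.tgwa}

We use the conventions of \cite{GR}, except that we allow $t_i=0$, as in \cite{FH,GR2}. This makes no difference for regular TGWAs.

\begin{definition}
A \emph{twisted generalized Weyl datum (TGWD)} $(R,\sigma,t)$ of rank $n$ consists of an algebra $R$, commuting automorphisms $\sigma_1,\dots,\sigma_n$ of $R$, and central elements $t_1,\dots,t_n$ of $R$. For scalars $\mu_{ij}\in\kk^\times$, $i\neq j$, the \emph{twisted generalized Weyl construction} $C=\cC_\mu(R,\sigma,t)$ is obtained by adjoining to $R$ generators $X_i^\pm$, $i\in[n]$, with relations
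\begin{equation}\label{eq.rels}
X_i^\pm r=\sigma_i^{\pm1}(r)X_i^\pm,\qquad
X_i^-X_i^+=t_i,\qquad
X_i^+X_i^-=\sigma_i(t_i),\qquad
X_i^+X_j^-=\mu_{ij}X_j^-X_i^+
\end{equation}
for $r\in R$ and $i\neq j$. It is $\ZZ^n$-graded, with $R$ in degree $\bzero$ and $X_i^\pm$ in degree $\pm\be_i$. Its \emph{canonical ideal} $\cJ$ is the largest graded ideal with $\cJ_\bzero=0$, and the \emph{TGWA} of the datum is $A=\cA_\mu(R,\sigma,t)=C/\cJ$.

The datum, or the TGWA, is \emph{regular} if each $t_i$ is regular in $R$. It is \emph{$\mu$-consistent} if $R\to A$ is injective or, equivalently, if $R\to C$ is injective. In that case we regard $R$ as a subalgebra of $A$.
\end{definition}

For $g\in\ZZ^n$ put $\sigma^g=\sigma_1^{g_1}\cdots\sigma_n^{g_n}$. The words in the $X_i^\pm$ span $C$ as a left and as a right $R$-module. We use three standard facts.
\begin{itemize}
\item[(a)] A graded ideal $I$ of $A$ with $I_\bzero=0$ is zero.
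\item[(b)] If $v\in A_g$ and $c$ is central in $R$, then $vc=\sigma^g(c)v$.
\item[(c)] The map $R\to C_\bzero$ is surjective.
\end{itemize}
The first two are immediate from the definition. For (c), take a nonempty word of degree $\bzero$ and choose in it two opposite letters $X_i^\pm$, $X_i^\mp$ as close together as possible. The letters between them have indices other than $i$ and include no opposite pair. The last relation in \eqref{eq.rels} therefore moves those of one sign out to the left and those of the other sign out to the right. The chosen letters now multiply to an element of $R$, and we continue with a shorter word.

The \emph{consistency equations} for $(R,\sigma,t)$ and $\mu$ are
\begin{align}
\label{eq.cons1} \sigma_i\sigma_j(t_it_j)&=\mu_{ij}\mu_{ji}\sigma_i(t_i)\sigma_j(t_j) &&\text{for $i\neq j$,}\\
\label{eq.cons2} t_j\sigma_i\sigma_k(t_j)&=\sigma_i(t_j)\sigma_k(t_j) &&\text{for $i,j,k$ pairwise distinct.}
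\end{align}
That \eqref{eq.cons1} is necessary for consistency of a regular datum goes back to \cite{MT}. The derivation below involves no cancellation, so it applies to every datum.

\begin{lemma}\label{lem.cons}
Every $\mu$-consistent TGWD satisfies \eqref{eq.cons1}.
\end{lemma}
\begin{proof}
For $i\neq j$ we have, in $R\subset A$,
\[
\sigma_i(t_it_j)=(X_i^+X_j^-)(X_j^+X_i^-)=\mu_{ij}\mu_{ji}(X_j^-X_i^+)(X_i^-X_j^+)=\mu_{ij}\mu_{ji}\,\sigma_j\inv\sigma_i(t_i)\,t_j.
\]
Now apply $\sigma_j$.
\end{proof}

The next lemma is essentially due to Hartwig and \"Oinert \cite[Theorem 4.3]{HO}, who take $R$ commutative. Our argument is a variant of the one for \cite[Theorem 5.2(a)]{FH}.

\begin{lemma}\label{lem.cancel}
Let $A$ be regular and $\mu$-consistent. If $a\in A$ and $aX_i^\pm=0$, then $a=0$.
\end{lemma}
\begin{proof}
We may assume that $a$ is homogeneous. The element $c=X_i^\pm X_i^\mp$ is central and regular in $R$, and $ac=0$. Let $u,v\in A$ be homogeneous with $uav\in A_\bzero=R$. By (b), $uav\,\sigma^{-\deg v}(c)=uacv=0$, so $uav=0$. Hence $(AaA)_\bzero=0$, and $a=0$ by (a).
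\end{proof}

\section{Diagonal automorphisms and fixed rings}\label{sec.fix}

We now specify the automorphisms under consideration and prove the main theorem.

\begin{hypothesis}\label{hyp.auto}
The TGWA $A=\cA_\mu(R,\sigma,t)$ is $\mu$-consistent of rank $n$, and $\phi\in\Aut(A)$ is such that
\begin{enumerate}
\item $\phi(R)=R$;
\item $\phi(X_i^\pm)=\alpha_i^{\pm1}X_i^\pm$ for each $i\in[n]$, where $\alpha_i\in\kk^\times$ has finite order $m_i$;
\item $A$ is regular or $\phi|_R=\id_R$.
\end{enumerate}
\end{hypothesis}

This is implied by \cite[Hypothesis 3.1]{GR}. There, either $\phi|_R=\id_R$ or $R$ is a commutative domain, and in the second case $A$ is regular because the $t_i$ are required to be nonzero. We do not need the further assumptions of \cite{GR} that $\ord(\phi|_R)$ is finite and that $\ord(\phi|_R),m_1,\dots,m_n$ are pairwise coprime.

Put
\[
Y_i^\pm=(X_i^\pm)^{m_i},\qquad \tau_i=\sigma_i^{m_i},\qquad
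s_i=\prod_{k=0}^{m_i-1}\sigma_i^{-k}(t_i),\qquad \nu_{ij}=\mu_{ij}^{m_im_j}.
\]
Repeated use of each relation in \eqref{eq.rels}, starting from the middle of the word for the second and third, gives
\begin{equation}\label{eq.Yrels}
Y_i^\pm r=\tau_i^{\pm1}(r)Y_i^\pm,\qquad
Y_i^-Y_i^+=s_i,\qquad
Y_i^+Y_i^-=\prod_{k=1}^{m_i}\sigma_i^k(t_i)=\tau_i(s_i),\qquad
Y_i^+Y_j^-=\nu_{ij}Y_j^-Y_i^+
\end{equation}
for $r\in R$ and $i\neq j$.

\begin{theorem}\label{thm.fix}
Assume Hypothesis \ref{hyp.auto}, and let $B\subset A^\phi$ be the subalgebra generated by $R^\phi$ and the $Y_i^\pm$.
\begin{enumerate}
\item The triple $(R^\phi,\tau,s)$ is a $\nu$-consistent TGWD of rank $n$, and it satisfies \eqref{eq.cons1} with respect to $\nu$.
\item If $A$ is regular, then $(R^\phi,\tau,s)$ is regular and $B\cong\cA_\nu(R^\phi,\tau,s)$. The isomorphism is the identity on $R^\phi$ and takes the $Y_i^\pm$ to the canonical generators.
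\end{enumerate}
\end{theorem}
\begin{proof}
(1) The element $s_i=Y_i^-Y_i^+$ is central in $R$ and fixed by $\phi$. For $r\in R^\phi$, the element $\tau_i^{\pm1}(r)Y_i^\pm=Y_i^\pm r$ is fixed by $\phi$, so $\phi(\tau_i^{\pm1}(r))Y_i^\pm=\tau_i^{\pm1}(r)Y_i^\pm$. Hence $\tau_i^{\pm1}(r)\in R^\phi$, by Lemma \ref{lem.cancel} if $A$ is regular and trivially if $\phi|_R=\id_R$. Thus $(R^\phi,\tau,s)$ is a TGWD.

Let $C'=\cC_\nu(R^\phi,\tau,s)$, with generators $Z_i^\pm$ and canonical ideal $\cJ'$. Grade $B$ by $B_g=B\cap A_{(m_1g_1,\dots,m_ng_n)}$. By \eqref{eq.Yrels} there is a graded surjection
\[ \psi:C'\longrightarrow B,\qquad r\mapsto r\quad(r\in R^\phi),\qquad Z_i^\pm\mapsto Y_i^\pm.\]
The composite $R^\phi\to C'_\bzero\to B$ is the inclusion, and its first map is surjective by (c), so both maps are injective. Injectivity of the first is $\nu$-consistency, and \eqref{eq.cons1} follows from Lemma \ref{lem.cons}.

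(2) Injectivity of the second map gives $\ker\psi\subset\cJ'$. Therefore $N=\psi(\cJ')$ is a graded ideal of $B$ with
\begin{equation}\label{eq.N}
N_\bzero=0\qquad\text{and}\qquad B/N\cong C'/\cJ'=\cA_\nu(R^\phi,\tau,s).
\end{equation}
Now suppose that $A$ is regular. Each $s_i$ is a product of regular elements of $R$, so it is regular in $R^\phi$. Given $b\in N_g$, choose a word $w\in B_{-g}$ in the $Y_i^\pm$. Then $bw\in N_\bzero=0$, and Lemma \ref{lem.cancel}, applied one letter at a time, gives $b=0$. Hence $N=0$.
\end{proof}

Because we obtained consistency itself, the second equation requires no further computation.

\begin{corollary}\label{cor.cons2}
Assume Hypothesis \ref{hyp.auto} with $A$ regular. Then $(R^\phi,\tau,s)$ satisfies \eqref{eq.cons2}.
\end{corollary}
\begin{proof}
By \cite[Theorem A]{FH}, a regular TGWD is consistent if and only if it satisfies \eqref{eq.cons1} and \eqref{eq.cons2}. Theorem \ref{thm.fix} shows that $(R^\phi,\tau,s)$ is regular and $\nu$-consistent.
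\end{proof}

\begin{remark}
It matters that $\psi$ takes values in $A$ and not in $C$. The corresponding map $C'\to C$ is taken to be injective in \cite[Lemma 3.8]{GR}, but it need not be, even for regular data. Let $\chr\kk\neq2$, $R=\kk[h]$, $\sigma_1=\sigma_2=\phi|_R=\id_R$, $t=(h,h^2)$, $\mu_{12}=\mu_{21}=1$ and $(\alpha_1,\alpha_2)=(-1,1)$, so that $s=(h^2,h^2)$. In $C$ the element $h$ is central and
\[ hX_2^+X_1^+=X_1^+X_1^-X_2^+X_1^+=X_1^+X_2^+X_1^-X_1^+=hX_1^+X_2^+.\]
Hence $h(Z_1^+Z_2^+-Z_2^+Z_1^+)$ maps to zero in $C$. It is nonzero in $C'$, because $C'/(Z_1^-,Z_2^-)$ is the free algebra on $Z_1^+,Z_2^+$ over $\kk[h]/(h^2)$.
\end{remark}

\section{The non-regular case}\label{sec.nonreg}

We keep the notation of Section \ref{sec.fix}. Regularity was not used to obtain \eqref{eq.N}, so the only remaining question is whether $N=0$. We first give two examples in which $B$ is not a TGWA. In both, $\chr\kk\neq2$ and $\phi$ fixes $R$ pointwise and multiplies the generators by signs. Such a $\phi$ is a graded automorphism of $C$, so it descends to $A$. Both examples satisfy all of \cite[Hypothesis 3.1]{GR}. The first is adapted from an example in \cite[Section 3]{HO}.

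\begin{example}\label{ex.rank1}
Every TGWD of rank one is consistent, since $X^+\mapsto U$, $X^-\mapsto tU\inv$ defines a homomorphism from $C$ to the skew Laurent ring $R[U^{\pm1};\sigma]$. In particular, a rank one TGWA with $t\neq0$ is nonzero in degrees $-1$, $0$ and $1$, and so has dimension at least $3$.

Take $R=\kk[x]/(x^2)$, $\sigma=\id_R$, $t=x$ and $\alpha=-1$. Then $C$ is commutative, and the ideal generated by $(X^\pm)^2$ has degree zero component $Rx^2=0$. Hence $Y^\pm=0$ in $A$, and $B=R$ has dimension $2$. So $B$ is not isomorphic to any rank one TGWA in the sense of \cite{GR}, where $t\neq0$ is required.
\end{example}

That example has $s=0$, and one could dispose of it by allowing zero parameters. The next one cannot be repaired in this way.

\begin{example}\label{ex.rank2}
Let $R=\kk[x,y]/(x^3,y^3)$, and let $\theta\in\Aut(R)$ interchange $x$ and $y$. Take $\sigma=(\theta,\theta)$, $t=(x,y)$ and $\mu_{12}=\mu_{21}=1$. This datum is consistent, because
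\[ X_1^+,X_2^-\mapsto U,\qquad X_1^-,X_2^+\mapsto xU\inv\]
defines a homomorphism $C\to R[U^{\pm1};\theta]$ which is the identity on $R$. Let $(\alpha_1,\alpha_2)=(-1,1)$. Then $\tau=(\id_R,\theta)$, and $s=(xy,y)$ has nonzero entries. The element $b=Y_1^+Y_2^+y$ of $B$ is nonzero, since
\[ X_1^-X_2^-X_1^-\,b=X_1^-X_2^-\,x\,X_1^+X_2^+y=x\,(X_1^-X_1^+)(X_2^-X_2^+)\,y=x^2y^2\neq0.\]

Adjoin a central unit $V$ to $R[U^{\pm1};\theta]$, and set $\deg V=\be_1$ and $\deg U=\be_2$. Then
\[ Z_1^+\mapsto xyV,\qquad Z_1^-\mapsto V\inv,\qquad Z_2^+\mapsto Uy,\qquad Z_2^-\mapsto U\inv\]
defines a graded homomorphism $C'\to R[U^{\pm1};\theta][V^{\pm1}]$ which is the identity on $C'_\bzero=R$. Its kernel therefore lies in $\cJ'$. It sends $Z_1^+Z_2^+y$ to $VUxy^3=0$, so $b\in N$. By (a), the graded algebra $B$ is not a TGWA for any datum.

Nor is there an ungraded isomorphism $B\cong\cA_\nu(R,\tau,s)$. By the reduction used for (c), a word of degree $\bzero$ and length $2l$ equals a monomial of degree $l$ in $x,y$, which vanishes if $l\geq5$. By (a), all words of length at least $9$ vanish in $A$. Thus $B$ is finite-dimensional, and $\dim B>\dim B/N=\dim\cA_\nu(R,\tau,s)$.
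\end{example}

In both examples $R$ has a nonzero nilpotent ideal. Our last result shows that this is unavoidable. Recall that $R$ is \emph{semiprime} if $rRr=0$ implies $r=0$. For a word $w$ in the $X_i^\pm$, let $w^*$ be the word obtained by reversing $w$ and changing every sign. This is the involution used in \cite{MPT}, but we apply it only to words, so $\mu$ need not be symmetric.

\begin{proposition}\label{prop.semiprime}
Assume Hypothesis \ref{hyp.auto}. If $R$ is semiprime, then $B\cong\cA_\nu(R^\phi,\tau,s)$.
\end{proposition}
\begin{proof}
We first check that a word $z$ of degree $\bzero$ represents a central element of $R$, and that $z^*\in\kk^\times z$ in $A$. The reduction of $z$ used for (c) has two kinds of steps. An interchange of adjacent letters $X_i^+$, $X_j^-$ with $i\neq j$ corresponds to such an interchange in $z^*$, and each contributes a nonzero scalar. If $z=pX_i^\pm X_i^\mp q$ and $c=X_i^\pm X_i^\mp$, then $\deg q^*=\deg p$, so $z=\sigma^{\deg p}(c)\,pq$ and $z^*=\sigma^{\deg p}(c)\,(pq)^*$. Both claims follow by induction on length.

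Now let $b\in N_g$, and write $b=\sum_kr_kw_k$ with $r_k\in R^\phi$ and with $w_k\in B_g$ words in the $Y_i^\pm$. Then $bw_k^*\in N_\bzero=0$. Let $u,v$ be words in the $X_i^\pm$ such that $r=ubv$ has degree $\bzero$, and put $z_k=uw_kv$, so that $r\in\sum_kRz_k$. Since $vv^*$ is central in $R$, (b) gives
\[ rz_k^*=ub\,(vv^*)\,w_k^*u^*=\sigma^{-\deg v}(vv^*)\,u\,(bw_k^*)\,u^*=0.\]
Hence $rz_k=0$ for all $k$. The $z_k$ are central in $R$, so $rRr=0$ and $r=0$. It follows that $(AbA)_\bzero=0$, and $b=0$ by (a). Thus $N=0$, and \eqref{eq.N} completes the proof.
\end{proof}

\end{document}
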